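# Positive measure of KAM tori from one scalar equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Bounemoura's theorem that a small $C^l$ perturbation of a non-degenerate integrable Hamiltonian, with $l>2(\tau+1)$, has a Lipschitz family of invariant tori of large measure. We solve the Hamilton–Jacobi equation by adding scalar corrections, and we never compose symplectic maps. One estimate on the mixed second derivative of the corrections gives both the $C^1$ conjugacy and the Lipschitz dependence. The integrable part need only be $C^l$ instead of $C^{l+2}$, and the threshold $\epsilon\le c\gamma^2$ is unchanged.

## 1. Introduction

Fix $n\ge2$, $\tau\ge n-1$ and $l>2(\tau+1)$. Let $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, let $B\subset\mathbb R^n$ be an open ball, and consider
$$H(q,p)=h(p)+f(q,p)\quad\text{on }\mathbb T^n\times B,\qquad \epsilon=\|f\|_{C^l}.$$
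Assume that $\nabla h:B\to\Omega$ is a diffeomorphism, with inverse $g$. The unperturbed torus of frequency $\omega$ is $\mathbb T^n\times\{g(\omega)\}$. We write $|\cdot|$ for the Euclidean norm and $|k|_1=\sum|k_i|$. For $\gamma>0$ put
$$\Omega_\gamma=\{\omega\in\Omega:\ d(\omega,\partial\Omega)\ge\gamma,\ \ |k\cdot\omega|\ge\gamma|k|_1^{-\tau}\text{ for all }k\in\mathbb Z^n\setminus\{0\}\}.$$

### Known results

Salamon [S] proved that an individual Diophantine torus persists when $H\in C^l$. Cheng and Wang [CW] showed that perturbations small in $C^{l'}$ with $l'<2n$ can destroy such a torus. Pöschel [P1] obtained a set of tori of positive measure for analytic $h$ and $f\in C^{l+\tau}$. The best results we know for families of tori with $f\in C^l$ are the following.

* Bounemoura [B, Theorem A] assumes $h\in C^{l+2}$ and $\epsilon\le c\gamma^2$. He obtains a Lipschitz family of tori whose complement has measure $O(\sqrt\epsilon)$ for the best choice of $\gamma$.
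* Koudjinan [K] assumes only $h\in C^l$, on a general bounded domain, but needs $\epsilon\le c\gamma^{2l/(l-2\tau-2)}$. His bound for the complement is $O(\epsilon^{1/2-(\tau+1)/l})$.

Both proofs compose infinitely many symplectic transformations. The proof in [B] introduces the frequencies as extra parameters and quotes the KAM step of [P2], modified by an approximation theorem from [R2]. It then estimates four components of the composed maps separately, and finally converts embeddings into graphs.

Two more recent developments concern a single torus. Paulusch [Pa1, Pa2] reaches $C^{2n}$ with a Dini condition, again by composing transformations. Alazard and Shao [AS] give a fixed point proof based on paradifferential calculus, which requires more than $4(\tau+1)$ derivatives.

### The result

**Theorem.** *Suppose $\|h\|_{C^l}\le M$ and $\sup_\Omega|Dg|\le M$. There are $a,c,C>0$, depending only on $n,\tau,l,M$, such that the following holds if $\epsilon\le c\gamma^2$. Put $\delta=C(\epsilon/\gamma^2)^a$.*

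*(i) For each $\omega\in\Omega_\gamma$ there is $\Gamma_\omega\in C^{\tau+1}(\mathbb T^n,B)$ whose graph $\mathcal T_\omega$ is an invariant Lagrangian torus. There is a $C^1$ diffeomorphism $\Theta_\omega$ of $\mathbb T^n$ such that $\Theta_\omega(q(t))=\Theta_\omega(q(0))+t\omega$ along every orbit in $\mathcal T_\omega$. Moreover*
$$\|\Gamma_\omega-g(\omega)\|_{C^{\tau+1}}\le\delta\gamma,\qquad\|\Theta_\omega-\mathrm{id}\|_{C^1}\le\delta.$$

*(ii) For every $q$, the map $\omega\mapsto\Gamma_\omega(q)-g(\omega)$ is $\delta$-Lipschitz on $\Omega_\gamma$.*

*(iii) If $\tau>n-1$, the set $\mathcal K=\bigcup_{\omega\in\Omega_\gamma}\mathcal T_\omega$ satisfies $\mathrm{Leb}((\mathbb T^n\times B)\setminus\mathcal K)\le C'\gamma$, where $C'$ depends only on $n,\tau,l,M$ and the radius of $B$.*

The map $g$ is Lipschitz on the compact set $\Omega_\gamma$. So by (ii) the tori form a Lipschitz family, whose Lipschitz constant tends to that of the unperturbed family as $\epsilon\to0$. The theorem therefore contains [B, Theorem A], subject to one necessary correction.

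**The exponent in (iii).** The arXiv version of [B] prints $C\gamma^2$ in place of $C\gamma$, and that bound is false. For $h=|p|^2/2$ on the unit ball and $f=0$, the set $\mathcal K$ misses the slab $|p_1|<\gamma$, whose measure has order $\gamma$. The intended bound is $C\gamma$, in agreement with the introduction of [B] and with the way the result is quoted in [K]. The condition $\tau>n-1$ is the one in the abstract of [B].

**What is new.** The main contribution is the proof, which quotes no result of KAM theory. Beyond elementary analysis it uses only Whitney's extension theorem, to extend the given Hamiltonian beyond $B$. The statement is also stronger than that of [B]. It gives the threshold $c\gamma^2$, and hence the bound $O(\sqrt\epsilon)$, for $h\in C^l$, and it assumes nothing about $\partial\Omega$.

### The idea

Let $u(q,p)$ be periodic in $q$, and suppose that
$$H(q,p+\partial_qu)=K(p)+e(q,p)\tag{1}$$
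with a small error $e$. Put
$$X=(\partial_pH)(q,p+\partial_qu),\qquad\Theta=q+\partial_pu.$$
The derivative of the left side of (1) with respect to the $i$-th action is $X_i+X\cdot\partial_q\partial_{p_i}u=X\cdot\partial_q\Theta_i$. Hence
$$(X\cdot\partial_q)\Theta=\nabla K+\partial_pe.\tag{2}$$

The linearization of (1) in $u$ is the operator $X\cdot\partial_q$. By (2), this operator has constant coefficients in the angle $\Theta$, up to the small term $\partial_pe$. So one scalar Fourier series gives a correction $v$, and the next approximation is simply $u+v$.

In the limit, (1) makes the graph of $p+\partial_qu$ invariant, and (2) makes the flow on it linear. The $q$-derivative of the conjugacy and the $p$-derivative of the graph are the same matrix $I+\partial_q\partial_pu$, up to transposition. This explains Bounemoura's observation that Lipschitz dependence of the graphs costs no extra regularity.

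The ingredients have classical sources. For $e=0$, identity (2) is Jacobi's. Differentiating an equation to find an approximate inverse of its linearization is the method of [Z, SZ, LGJV]. We use Arnold's truncation and shrinking action domains [A], Moser's analytic smoothing [M, Z], and Rüssmann's small divisor estimate [R1]. The errors decrease geometrically, as in [R2, B]. The Hamilton–Jacobi equation was solved directly, by numerical methods, in [WR].

## 2. Preliminaries

The constants in $\lesssim$ and $O(\cdot)$ depend only on $n,\tau,l,M$. They never depend on $\gamma$, $\epsilon$, $\omega$ or the step $j$. "Real holomorphic" means holomorphic and real at real points. Scalar functions of the angles $q$ or $\theta$ are $\mathbb Z^n$-periodic.

### Normalization

Put $\nu=\tau+1\ge2$. Lowering $l$, we may assume that $2\nu<l<2\nu+1$ and that $l$ is not an integer. Parts (i) and (ii) are trivial if $\epsilon=0$ or $\Omega_\gamma=\emptyset$, so we exclude these cases. The Diophantine condition with $|k|_1=1$ then gives $\gamma\le\sup|\nabla h|\lesssim1$.

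By Whitney's theorem [St, Ch. VI, §2], a $C^l$ function on a convex domain extends to the whole space, and its norm grows by a factor depending only on $l$ and the dimension. Extend $h$ and $f$ in this way to all $p\in\mathbb R^n$, keeping $f$ periodic by a partition of unity in $q$. The symbols $\Omega$ and $g$ still refer to $h|_B$.

Now replace $H(q,p)$ by $\gamma^{-2}H(q,\gamma p)$. This divides actions and frequencies by $\gamma$, and preserves orbits up to a linear change of time. Keeping the same letters, we have the frequency set $\Omega_1$ and the bounds
$$\|D^2h\|_{C^{l-2}}\lesssim1,\qquad|Dg|\lesssim1,\qquad\|f\|_{C^l}\lesssim s_0^l,\qquad\text{where }s_0:=(\epsilon/\gamma^2)^{1/l}.\tag{3}$$
We use these variables until §4.3.

Fix $\lambda$ and $\sigma$, depending only on $\tau$ and $l$, with $\nu<\sigma\nu<\lambda<l/2$. Define
$$s_j=8^{-j}s_0,\qquad r_j=s_j^\lambda,\qquad\mu_j=s_j^{\,l-2\lambda}.$$
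The numbers $s_j$ and $r_j$ will be the widths of the domains in $q$ and $p$. We have
$$s_j^l=\mu_jr_j^2,\qquad r_j\le s_j^2,\qquad s_j\le\mu_j,\qquad r_{j+1}\le r_j/64,\qquad\sum_j\mu_j\lesssim\mu_0.$$
Throughout, $c$ is taken small enough that $s_0$ and $\mu_0$ are small compared with the finitely many implied constants below.

### Two standard lemmas

**Lemma 1 (smoothing).** *There are real entire functions $H_j=h_j(p)+f_j(q,p)$, converging to $H$ in $C^1(\mathbb T^n\times\mathbb R^n)$, and a constant $1\le A\lesssim1$, with the following properties.*

*(a) On $|\operatorname{Im}(q,p)|\le2s_j$ we have $|H_{j+1}-H_j|\le\frac12As_{j+1}^l$ and $|D^2H_j|\lesssim1$. On $|\operatorname{Im}(q,p)|\le2s_0$ we have $|f_0|\le As_0^l$.*

*(b) For $x\in\mathbb R^n$ and $z\in\mathbb C^n$ with $|z-x|\le s_0$,*
$$|\nabla h_0(x)-\nabla h(x)|\lesssim\mu_0r_0,\qquad|D^2h_0(z)-D^2h(x)|\lesssim\mu_0.$$

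*Proof.* Choose $\varphi$ on $\mathbb R^{2n}$ whose Fourier transform is real, even, smooth, compactly supported and equal to $1$ near $0$. Then $\varphi$ is real entire and decays rapidly, uniformly on every strip. Its integral is $1$ and its higher moments vanish. For $F=h$ or $F=f$, viewed as a function on $\mathbb R^{2n}$, set
$$F_j(z)=s_j^{-2n}\int\varphi\big((z-y)/s_j\big)F(y)\,dy.$$
This function is real entire and has the translation symmetries of $F$.

Let $T_x$ be the Taylor polynomial of $F$ of degree $\lfloor l\rfloor$ at a real point $x$. By (3), $|F(y)-T_x(y)|\lesssim|y-x|^l$. The convolution reproduces polynomials at real points, and hence at complex points. Therefore
$$|F_j(z)-T_x(z)|\lesssim s_j^l\qquad\text{for }z\in\mathbb C^{2n},\ |z-x|\le16s_j.$$
Comparing $j$ with $j+1$ gives the bound on $H_{j+1}-H_j$. For $F=f$ the coefficients of $T_x$ are $O(s_0^l)$, which gives the bound on $f_0$. Cauchy's estimates and (3) give
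$$\nabla F_j(x)=\nabla F(x)+O(s_j^{l-1}),\qquad D^2F_j(z)=D^2F(x)+O(s_j)\quad\text{for }|z-x|\le2s_j.$$
The remaining claims follow, since $s_0^{l-1}\le\mu_0r_0$ and $s_0\le\mu_0$. ∎

**Lemma 2 (small divisors).** *Let $0<s\le1$ and $N=s^{-\sigma}$. Let $\xi\in\mathbb C^n$ satisfy $|\xi-\omega|\le\frac12N^{-\nu}$ for some $\omega\in\Omega_1$. Let $F(\theta)$ be holomorphic with $|F|\le m$ on $|\operatorname{Im}\theta|<3s/4$, with Fourier coefficients $\hat F_k$. Then*
$$w(\theta)=-\sum_{0<|k|_1\le N}\frac{\hat F_k}{2\pi i\,k\cdot\xi}\,e^{2\pi ik\cdot\theta}\tag{4}$$
*is well defined, and on $|\operatorname{Im}\theta|\le s/2$,*
$$|w|\lesssim ms^{1-\lambda},\qquad|F-\hat F_0+\xi\cdot\partial_\theta w|\lesssim ms.$$

*Proof.* For $0<|k|_1\le N$ we have $|k\cdot(\xi-\omega)|\le\frac12N^{-\tau}$, so $|k\cdot\xi|\ge\frac12|k\cdot\omega|$. The numbers $k\cdot\omega$ with $|k|_1\le N$ include $0$ and are pairwise at least $(2N)^{-\tau}$ apart. Hence
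$$\sum_{0<|k|_1\le N}|k\cdot\xi|^{-2}\le8(2N)^{2\tau}\sum_{i\ge1}i^{-2}.$$
Parseval's identity gives $\sum_k|\hat F_ke^{2\pi ik\cdot\theta}|^2\le m^2$. By Cauchy–Schwarz, $|w|\lesssim mN^\tau\le ms^{1-\lambda}$, because $\sigma\tau+1<\sigma\nu<\lambda$.

The second expression is the part of the Fourier series of $F$ with $|k|_1>N$. Since $|\hat F_k|\le me^{-3\pi|k|s/2}$ and $\sigma>1$, it is bounded by
$$m\sum_{|k|_1>N}e^{-\pi|k|s/2}\lesssim ms^{-n}\exp\big(-s^{1-\sigma}/\sqrt n\big)\lesssim ms.\qquad∎$$

## 3. The iteration

We construct centres $p_j:\Omega_1\to\mathbb R^n$, starting from $p_{-1}=g$, and corrections $v_j(q,p)$ and $b_j(p)$ for $j\ge0$. No regularity of the centres in $\omega$ is needed. The centres determine the domains
$$V_j(t)=\bigcup_{\omega\in\Omega_1}\{p\in\mathbb C^n:|p-p_j(\omega)|<tr_j\},\qquad W_j(t)=\{|\operatorname{Im}q|<ts_j\}\times V_j(t).$$
The corrections determine
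$$u_j=\sum_{0\le i<j}v_i,\qquad K_j=h_0+\sum_{0\le i<j}b_i,\qquad e_j=H_j(q,p+\partial_qu_j)-K_j(p).$$
Since $H_j$ is entire, $e_j$ is defined wherever $u_j$ and $K_j$ are.

**Proposition.** *There are centres $p_j$ and real holomorphic functions $v_j,b_j$ on $W_j(1/4)$ such that, for all $j\ge0$, we have $W_{j+1}(1)\subset W_j(1/8)$ and:*

* $(\mathrm A_j)$ $\ \nabla K_j(p_j(\omega))=\omega$ *and* $|p_j(\omega)-p_{j-1}(\omega)|\lesssim\mu_jr_j$ *for* $\omega\in\Omega_1$;
* $(\mathrm B_j)$ $\ |v_j|\lesssim\mu_jr_js_j$ *and* $|b_j|\lesssim\mu_jr_j^2$ *on* $W_j(1/4)$;
* $(\mathrm C_j)$ $\ |e_{j+1}|\le As_{j+1}^l$ *on* $W_j(1/8)$.

By Cauchy's estimates, $(\mathrm B_i)$ implies, for derivatives of order at most $l$,
$$|\partial_q^\alpha\partial_p^\beta v_i|\lesssim\mu_i\,s_i^{1-|\alpha|}r_i^{1-|\beta|},\qquad|\partial_p^\beta b_i|\lesssim\mu_i\,r_i^{2-|\beta|}\qquad\text{on }W_i(1/8).\tag{5}$$
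Here $|\alpha|$ and $|\beta|$ are the orders of the multi-indices. In particular $|\partial_q\partial_pv_i|\lesssim\mu_i$, which is summable.

*Proof.* Let $j\ge0$, and assume the construction is done for all smaller indices. Write $s,r,\mu,u,K,e$ for $s_j,r_j,\mu_j,u_j,K_j,e_j$.

The constants will not grow with $j$. The one in $(\mathrm B_j)$ comes only from $A$ and Lemma 2. The one in $(\mathrm A_j)$ comes only from $M$, Lemma 1 and $(\mathrm B_{j-1})$.

**Step 1: the centres.** Fix $\omega\in\Omega_1$ and put $Q=D^2h(g(\omega))$. Both $Q$ and $Q^{-1}=Dg(\omega)$ are $O(1)$. Let $U$ be the closed complex ball of radius $2r$ about $p_{j-1}(\omega)$.

By the earlier bounds (A), every point of $U$ lies within $3r_{i+1}$ of $p_i(\omega)$, for $-1\le i<j$. Thus $U\subset V_i(1/8)$ for $0\le i<j$, and $U$ lies within $s_0$ of $g(\omega)$. Lemma 1(b) and (5) give
$$D^2K=Q+O(\mu_0)\quad\text{on }U.$$

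At the centre of $U$, the vector $\nabla K-\omega$ equals $\nabla b_{j-1}$ if $j\ge1$, and $\nabla h_0-\nabla h$ if $j=0$. In both cases it is $O(\mu r)$. So the map
$$p\mapsto p-Q^{-1}(\nabla K(p)-\omega)$$
is $\frac12$-Lipschitz on the ball $U\cap\mathbb R^n$ and moves its centre by $O(\mu r)$. It therefore maps this ball into itself, and its fixed point $p_j(\omega)$ satisfies $(\mathrm A_j)$.

The ball of radius $r$ about $p_j(\omega)$ lies in $U$. Hence $W_j(1)\subset W_i(1/8)$ for $0\le i<j$, and
$$|\nabla K(p)-\omega|\lesssim r\qquad\text{when }|p-p_j(\omega)|<r.\tag{6}$$
Now use $(\mathrm C_{j-1})$ if $j\ge1$, or Lemma 1(a) and $e_0=f_0$ if $j=0$. Together with Cauchy's estimate, this gives
$$|e|\le As^l\ \text{ on }W_j(1),\qquad|\partial_pe|\lesssim\mu r\ \text{ on }W_j(1/8).\tag{7}$$

**Step 2: the angle.** Sum (5) over $i<j$, using $r_i\le s_i$ and $s_i/r_i\le s/r$. On $W_j(1)$ this gives
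$$|\partial_q^2u|+|\partial_q\partial_pu|\lesssim\mu_0,\qquad|\partial_p^2u|\lesssim\mu_0s/r.$$
The segment from a point of $W_j(1)$ to its real part stays in $W_j(1)$, and the derivatives of $u$ are real at real points. Integrating along this segment shows that $\operatorname{Im}\partial_qu$ and $\operatorname{Im}\partial_pu$ are $O(\mu_0s)$. So on $W_j(1)$,
$$|\partial_q\partial_pu|\le\tfrac12,\qquad|\operatorname{Im}\partial_qu|\le s/8,\qquad|\operatorname{Im}\partial_pu|\le s/8.\tag{8}$$

Put $\Theta=q+\partial_pu$. For $p\in V_j(1)$ and $|\operatorname{Im}\theta|<3s/4$, the map $q\mapsto\theta-\partial_pu(q,p)$ is a contraction of the closed strip $|\operatorname{Im}q|\le7s/8$. Its fixed point $q(\theta,p)$ is the unique solution of $\Theta(q,p)=\theta$ in that strip. It is real holomorphic, being a locally uniform limit of the iterates starting at $\theta$. By uniqueness it commutes with integer translations.

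Therefore $E(\theta,p)=e(q(\theta,p),p)$ is periodic and real holomorphic, with $|E|\le As^l$. On $W_j(1/4)$ we have $|\operatorname{Im}\Theta|<3s/8$ and, again by uniqueness, $e=E(\Theta,p)$.

**Step 3: the correction.** For $p\in V_j(1)$, apply Lemma 2 with $F=E(\cdot,p)$, $m=As^l$ and $\xi=\nabla K(p)$. The hypothesis on $\xi$ follows from (6), since $\lambda>\sigma\nu$ and $s$ is small. Formula (4) does not involve $\omega$, so it defines a single real holomorphic function $w(\theta,p)$ for all $p\in V_j(1)$. On $W_j(1/4)$ set
$$v_j(q,p)=w(\Theta(q,p),p),\qquad b_j(p)=\int_{\mathbb T^n}E(\theta,p)\,d\theta.$$
Lemma 2 gives $|w|\lesssim\mu rs$ for $|\operatorname{Im}\theta|\le s/2$, and clearly $|b_j|\le As^l=A\mu r^2$. This proves $(\mathrm B_j)$. Cauchy's estimate and Lemma 2 also give, for $|\operatorname{Im}\theta|<3s/8$,
$$|\partial_\theta w|\lesssim\mu r,\qquad|E-b_j+\nabla K\cdot\partial_\theta w|\lesssim s^{l+1}\le\mu s^l.\tag{9}$$

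**Step 4: the new error.** Work on $W_j(1/8)$, and put $y=p+\partial_qu$ and $X=(\partial_pH_j)(q,y)$. Identity (2), applied to $H_j$, gives
$$X\cdot\partial_qv_j=(\nabla K+\partial_pe)\cdot\partial_\theta w(\Theta,p).$$
Consequently
$$\begin{aligned}
e_{j+1}={}&(H_{j+1}-H_j)(q,y+\partial_qv_j)\\
&+\big[H_j(q,y+\partial_qv_j)-H_j(q,y)-X\cdot\partial_qv_j\big]\\
&+\partial_pe\cdot\partial_\theta w(\Theta,p)\\
&+(E-b_j+\nabla K\cdot\partial_\theta w)(\Theta,p).
\end{aligned}$$
By (5), $|\partial_qv_j|\lesssim\mu r$. With (8), this places the segment from $(q,y)$ to $(q,y+\partial_qv_j)$ inside the strip of Lemma 1(a). So the first term is at most $\frac12As_{j+1}^l$, and the second is $O(\mu^2r^2)$ by Taylor's formula. The third is $O(\mu^2r^2)$ by (7) and (9), and the fourth is $O(\mu s^l)$ by (9). Since $\mu r^2=s^l=8^ls_{j+1}^l$, we get
$$|e_{j+1}|\le\big(\tfrac12A+O(\mu_0)\big)s_{j+1}^l\le As_{j+1}^l.$$
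This is $(\mathrm C_j)$. ∎

## 4. Proof of the theorem

### 4.1. The tori

By $(\mathrm A_j)$, the centres converge to a map $p_*:\Omega_1\to\mathbb R^n$ with
$$|p_*-p_j|\lesssim\mu_jr_j,\qquad|p_*-g|\lesssim\mu_0r_0.\tag{10}$$
Put $P=p_*(\Omega_1)$. The ball of radius $r_j/16$ about any point of $P$ lies in $V_j(1/8)$, so (5) applies there. For $p=p_*(\omega)$ and real $q$, define
$$\Gamma_\omega(q)=p+\sum_{j\ge0}\partial_qv_j(q,p),\qquad\Theta_\omega(q)=q+\sum_{j\ge0}\partial_pv_j(q,p).$$
By (5), interpolating between consecutive integer orders if $\nu$ is not an integer,
$$\|\partial_qv_j(\cdot,p)\|_{C^\nu}\lesssim\mu_jr_js_j^{-\nu}\le\mu_j,\qquad\|\partial_pv_j(\cdot,p)\|_{C^1}\lesssim\mu_j.$$
So the two series converge in $C^\nu$ and $C^1$ respectively, and
$$\|\Gamma_\omega-g(\omega)\|_{C^\nu}+\|\Theta_\omega-\mathrm{id}\|_{C^1}\lesssim\mu_0.\tag{11}$$
In particular $\Theta_\omega$ is a $C^1$ diffeomorphism of $\mathbb T^n$. The matrix $D\Gamma_\omega$ is a sum of Hessians and hence symmetric, so the graph of $\Gamma_\omega$ is Lagrangian.

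By (6) and (7), at $p=p_*(\omega)$ we have $\nabla K_j\to\omega$, $e_j\to0$ and $\partial_pe_j\to0$. Also $H_j\to H$ in $C^1$. Passing to the limit in (1) and (2) gives
$$H(q,\Gamma_\omega(q))=\text{const},\qquad D\Theta_\omega(q)\,\partial_pH(q,\Gamma_\omega(q))=\omega.$$
Differentiating the first identity and using the symmetry of $D\Gamma_\omega$, we find $-\partial_qH=D\Gamma_\omega\,\partial_pH$ on the graph. Thus every solution of $\dot q=\partial_pH(q,\Gamma_\omega(q))$ lifts to a Hamiltonian orbit in the graph, which is therefore invariant. The second identity says that $\frac d{dt}\Theta_\omega(q(t))=\omega$ along these orbits.

### 4.2. Lipschitz dependence

Fix a real $q$. On the ball of radius $r_j/16$ about any point of $P$, the maps $\partial_qv_j(q,\cdot)$ and $\nabla b_j$ are $O(\mu_jr_j)$ and have derivatives $O(\mu_j)$, by (5). They are therefore $O(\mu_j)$-Lipschitz on $P$: use the derivative bound for pairs closer than $r_j/16$, and the sup bound for all other pairs. Summing over $j$ and using Lemma 1(b), we see that
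$$\sum_j\partial_qv_j(q,\cdot)\quad\text{and}\quad\phi:=\nabla h_0-\nabla h+\sum_j\nabla b_j$$
are $O(\mu_0)$-Lipschitz on $P$.

It remains to pass from $p$ to $\omega$. Take $\omega,\omega'\in\Omega_1$. Let $p,p'$ be their images under $p_*$, and let $x,x'$ be their images under $g$. We claim that
$$\big|(\Gamma_\omega(q)-x)-(\Gamma_{\omega'}(q)-x')\big|\lesssim\mu_0|\omega-\omega'|.\tag{12}$$
By (5) and (10), each bracket is $O(\mu_0r_0)$. This proves (12) when $|\omega-\omega'|\ge r_0$.

If $|\omega-\omega'|<r_0$, the segment $[\omega,\omega']$ lies in $\Omega$, so $|x-x'|\lesssim|\omega-\omega'|$. All four points $x,x',p,p'$ then lie in a ball of radius $O(r_0)$ about $x$. On this ball $D^2h=Q+O(\mu_0)$, where $Q=D^2h(x)$. Since $\nabla K_j(p)\to\omega$, we have $\omega=\nabla h(p)+\phi(p)=\nabla h(x)$, and likewise for $\omega'$. Hence
$$\omega-\omega'=Q(p-p')+O(\mu_0|p-p'|)=Q(x-x')+O(\mu_0|x-x'|).$$
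The first equality gives $|p-p'|\lesssim|\omega-\omega'|$. The second then gives $|(p-x)-(p'-x')|\lesssim\mu_0|\omega-\omega'|$. Adding the Lipschitz bound for $\sum_j\partial_qv_j$ proves (12).

### 4.3. Return to the original variables

Undo the scaling, which multiplies actions and frequencies by $\gamma$. Then (11) and (12) become the estimates in (i) and (ii), with $\delta=C\mu_0$ and $a=1-2\lambda/l$.

We must check that the tori lie in $\mathbb T^n\times B$. In a bounded open set, the distance from a point to the boundary is the infimum of the lengths of paths from that point which eventually leave every compact subset. The diffeomorphisms $\nabla h$ and $g$ preserve this class of paths and have bounded derivatives. Hence
$$d(\omega,\partial\Omega)\lesssim d(g(\omega),\partial B)\lesssim d(\omega,\partial\Omega)\qquad(\omega\in\Omega).\tag{13}$$
For $\omega\in\Omega_\gamma$ we have $|\Gamma_\omega-g(\omega)|\lesssim\delta\gamma$ with $\delta$ small, so $\Gamma_\omega$ takes values in $B$. There the extended Hamiltonian equals the given one. This proves (i) and (ii).

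### 4.4. The measure

Let $\tau>n-1$, and allow constants to depend on the radius of $B$. Put $G=g(\Omega_\gamma)$.

The slab $|k\cdot\omega|<\gamma|k|_1^{-\tau}$ meets the bounded set $\Omega$ in measure $O(\gamma|k|_1^{-\tau-1})$. These measures sum to $O(\gamma)$, and $g$ has bounded Jacobian. By (13), the frequencies within $\gamma$ of $\partial\Omega$ correspond to actions within $O(\gamma)$ of $\partial B$. Therefore
$$\mathrm{Leb}(B\setminus G)\lesssim\gamma.$$
If $\Omega_\gamma$ is empty, this is already (iii). Otherwise $\gamma\lesssim1$, and we also have $\mathrm{Leb}(B^+\setminus G)\lesssim\gamma$, where $B^+$ is the $\gamma$-neighbourhood of $B$.

Fix $q$, and put $\psi(x)=\Gamma_{\nabla h(x)}(q)-x$ for $x\in G$. By (i), $|\psi|\lesssim\delta\gamma$. By (ii), $\psi$ has a Lipschitz constant $L\lesssim\delta$, since $\nabla h$ is Lipschitz on the convex set $B$. Extend each component to $\mathbb R^n$ by McShane's formula $\inf_{y\in G}(\psi_i(y)+L|x-y|)$, and truncate it at its original bounds. For $c$ small, the extension is $\frac12$-Lipschitz and satisfies $|\psi|<\gamma$.

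By the contraction principle, $\Phi=\mathrm{id}+\psi$ maps $\mathbb R^n$ onto itself, so $B\subset\Phi(B^+)$. The fibre of $\mathcal K$ over $q$ is $\Phi(G)$, and
$$\mathrm{Leb}(B\setminus\Phi(G))\le\mathrm{Leb}\big(\Phi(B^+\setminus G)\big)\le(3/2)^n\,\mathrm{Leb}(B^+\setminus G)\lesssim\gamma.$$
The set $\mathcal K$ is compact, being a continuous image of $\mathbb T^n\times\Omega_\gamma$. Integrating over $q$ proves (iii). ∎
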